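\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb, amsfonts, amsthm, amsmath}
\usepackage[english]{babel}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calM}{\mathcal{M}}
\renewcommand{\epsilon}{\varepsilon}

\title{A flexible polyhedron with positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct an embedded flexible polyhedron which has positive curvature at every vertex. It has nine vertices and, by Alexandrov's theorem, it is intrinsically isometric to a convex surface. This settles a question raised by Doyle and Ellison. It also shows that a polyhedron of positive curvature is not determined, even up to finitely many possibilities, by its edge lengths and the location of its dents. The mechanism is that of Steffen's polyhedron, placed in a regime where its two halves almost coincide. We control the curvature using an identity for the face angles, and we prove embeddedness by hand on an explicit affine model. The same result holds in hyperbolic and in spherical space.
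\end{abstract}

\section{Introduction}

The subject of this paper is a closed polyhedral surface which is intrinsically convex and can nevertheless be flexed.

A polyhedron is flexible if it admits a continuous deformation, other than a rigid motion, during which every face keeps its shape. Cauchy~\cite{Cauchy} proved that convex polyhedra are not flexible, and Gluck~\cite{Gluck} proved the same for generic triangulated spheres. Flexible octahedra were classified by Bricard~\cite{Bricard}, but all of them have self-int\-er\-sections. The first embedded flexible polyhedron was built by Connelly~\cite{Connelly1}. Steffen then found an example with nine vertices (see~\cite{Connelly2}), and Gallet, Grasegger, Legersk\'y and Schicho~\cite{GGLS} found one with eight.

Convexity has an intrinsic counterpart. The \emph{curvature} of a polyhedron at a vertex is $2\pi$ minus the sum of the face angles at that vertex. By Alexandrov's theorem~\cite{Alexandrov}, a polyhedral sphere has nonnegative curvature everywhere exactly when it is isometric to the boundary of a convex polyhedron or to a doubly covered convex polygon. For smooth closed surfaces, the intrinsic condition is enough to rule out flexes: a surface of positive Gaussian curvature is convex by a theorem of Hadamard, hence rigid by a theorem of Cohn-Vossen~\cite{CV}. For polyhedra, Connelly~\cite{Connelly3} showed that the boundary of a convex polyhedron remains rigid however one triangulates it. The same surface has many other piecewise linear isometric embeddings~\cite{BZ}, and one may ask whether any of those can flex.

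This question comes up in recent work of Doyle and Ellison~\cite{DE} on polyhedra made of equilateral triangles. They call a vertex \emph{undented} if, near that vertex, the solid lies on one side of a plane through the vertex. A polyhedron is \emph{neoconvex} if it has nonnegative curvature and no dented vertex. They put forward two hypotheses. \emph{Neoconvex rigidity} states that a neoconvex polyhedron is determined by its combinatorics and its faces. \emph{Dent location} states that an embedded polyhedron of nonnegative curvature is determined, among embedded polyhedra with the same combinatorics and the same faces, by its set of dented vertices. They point out that the second hypothesis would allow at most $2^v$ embedded realizations with $v$ vertices, and that a flex through embedded polyhedra of nonnegative curvature would refute it.

The uniqueness claims in both hypotheses already fail for Wunderlich's bistable octahedron~\cite{Wunderlich}, as we record at the end of the paper. That example has two isolated positions, so it says nothing about the bound $2^v$ or about flexes. To our knowledge, no embedded flexible polyhedron of nonnegative curvature was known before.

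Our example has the combinatorics and the mechanism of Steffen's polyhedron. It consists of two faces of a tetrahedron and of two \emph{crinkles}, a crinkle being a Bricard octahedron with two adjacent faces removed, as in~\cite{Connelly1}. What is new is the choice of the shape. An identity for the face angles shows that Steffen's own polyhedron has a vertex of negative curvature, and it suggests making the tetrahedron very thin. The two crinkles then almost coincide, and the difficulty is to keep them from crossing. We achieve this with a margin which is only of second order in the thickness.

Our results are the following.

\begin{itemize}
\item There is a flexible embedded polyhedron in $\R^3$ with nine vertices, all of which have positive curvature (Theorem~\ref{thm:main}).
\item There are such polyhedra in hyperbolic space and in the three-sphere as well (Theorem~\ref{thm:noneuclidean}).
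\item In each of the three geometries, there are uncountably many pairwise non-congruent embedded polyhedra of positive curvature with the same faces and the same dents (Corollary~\ref{cor:dents}).
\end{itemize}

Our polyhedra do have dents. We do not decide whether a neoconvex polyhedron can flex, nor do we settle the conjecture of~\cite{DE} on equilateral polyhedra.

Section~\ref{sec:Bricard} recalls why crinkles flex and gives the identity for their angles. In Section~\ref{sec:Steffen} we assemble two crinkles into a flexible sphere. Section~\ref{sec:model} introduces an explicit polyhedron and shows that it is embedded. In Section~\ref{sec:curvature} we stretch this polyhedron, adjust it so that it flexes and estimate its curvature. Section~\ref{sec:noneuclidean} transfers the result to the other two geometries, and Section~\ref{sec:dents} returns to dents.

\section{Bricard's theorem}
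\label{sec:Bricard}

In this section and the next one, the ambient space is $\R^3$, $\Hy^3$ or $\Sp^3$. In the last case, all the points under consideration lie in a ball of radius less than $\pi/4$. Lines and planes are totally geodesic, and $|PQ|$ is the distance between $P$ and $Q$. A \emph{half-turn} is a rotation of angle $\pi$ about a line.

\begin{definition}
Let $C,D,E$ be three points and let $R$ be a half-turn. Set
\[
A=R(E),\qquad C'=R(D),\qquad D'=R(C).
\]
The \emph{crinkle} associated with $(C,D,E,R)$ is the triangulated disk with the six faces
\[
ACC',\quad AC'D',\quad AD'D,\quad ECC',\quad EC'D',\quad ED'D.
\]
\end{definition}

The boundary of the crinkle is the quadrilateral $ACED$. Adding the triangles $ACD$ and $ECD$ would produce a line-symmetric octahedron of Bricard. The segment $CD$ is not an edge of the crinkle, but it behaves like a hinge. We include the proof of this classical fact because we need an explicit nondegeneracy condition.

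\begin{theorem}[Bricard's theorem]
\label{thm:Bricard}
Assume that $C\neq D$ and that $A,E,C,C'$ are not coplanar. Let $A(t)$ be the image of $A$ under the rotation of angle $t$ about the line $(CD)$. For $t$ near $0$ there is a continuous family of half-turns $R(t)$, with $R(0)=R$ and $R(t)(E)=A(t)$, such that the edge lengths of the crinkle associated with $(C,D,E,R(t))$ do not depend on $t$.
\end{theorem}

\begin{proof}
The half-turn about any line which meets the segment $[EA(t)]$ orthogonally at its midpoint exchanges $E$ and $A(t)$. Parametrize these lines by an angle $s$, smoothly in $t$. We obtain half-turns $R(t,s)$ with $R(0,0)=R$.

The map $R(0,s)$ is $R$ followed by a rotation of angle $2s$ about $(AE)$. At $s=0$, the point $R(0,s)(D)$ is therefore at $C'$, with a nonzero velocity orthogonal to the plane $(AEC')$. Since $C$ is not in this plane, the distance from $C$ to $R(0,s)(D)$ has a nonzero derivative at $s=0$. The implicit function theorem provides a smooth function $s(t)$ with $s(0)=0$ such that, for $R(t)=R(t,s(t))$, the length $|CC'|$ is constant.

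The lengths $|EC|$, $|ED|$, $|CD|$, $|AC|$ and $|AD|$ are constant as well. The isometry $R(t)$ exchanges $A$ with $E$, $C$ with $D'$ and $D$ with $C'$. Hence
\begin{align*}
|AC'|&=|ED|, & |AD'|&=|EC|, & |C'D'|&=|CD|,\\
|EC'|&=|AD|, & |ED'|&=|AC|, & |DD'|&=|CC'|.
\end{align*}
This accounts for all eleven edges.
\end{proof}

The same symmetry controls the angles at the two ends of the hinge. All angles in this paper are unoriented and lie in $[0,\pi]$.

\begin{proposition}
\label{prop:angles}
Consider a crinkle in $\R^3$ with nondegenerate faces. The sum of its four face angles at $C$ and $D$ equals
\[
2\pi-\angle CAC'-\angle CEC'.
\]
\end{proposition}

\begin{proof}
The angles at $C$ are $\angle ACC'$ and $\angle ECC'$. The angles at $D$ are $\angle ADD'$ and $\angle EDD'$, which $R$ maps to $\angle EC'C$ and $\angle AC'C$. These are the four angles adjacent to the side $CC'$ in the triangles $ACC'$ and $ECC'$.
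\end{proof}

\section{Steffen polyhedra}
\label{sec:Steffen}

By a \emph{polyhedron} we mean a simplicial triangulation of the sphere, together with a position in space for each vertex. It is \emph{embedded} if its faces are nondegenerate and meet only as prescribed by the triangulation. For a fixed triangulation, this is an open condition on the positions of the vertices. Two polyhedra with the same triangulation are \emph{congruent} if some isometry maps each vertex of the first to the corresponding vertex of the second. We write $K(V)$ for the curvature at a vertex $V$.

\begin{definition}
Let $C,D,E$ be three points and let $R_1,R_2$ be two half-turns. For $i\in\{1,2\}$ set
\[
A_i=R_i(E),\qquad C_i=R_i(D),\qquad D_i=R_i(C).
\]
The associated \emph{Steffen polyhedron} consists of the crinkles of $(C,D,E,R_1)$ and $(C,D,E,R_2)$ and of the two triangles $A_1A_2C$ and $A_1A_2D$. It is called \emph{regular} if none of the three quadruples
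\begin{equation}
\label{eq:regular}
(A_1,E,C,C_1),\qquad (A_2,E,C,C_2),\qquad (A_1,C,D,E)
\end{equation}
is coplanar.
\end{definition}

The two crinkles are glued along the path $CED$. They form a disk with boundary $A_1CA_2D$, which is closed up by the last two triangles. We thus have a triangulated sphere with $9$ vertices, $21$ edges and $14$ faces.

\begin{proposition}
\label{prop:flex}
A regular Steffen polyhedron is the member $t=0$ of a continuous family of pairwise non-congruent polyhedra with constant edge lengths. If it is embedded, then so are the members with $t$ small enough.
\end{proposition}

\begin{proof}
Keep $C,D,E$ fixed and rotate both $A_1$ and $A_2$ by the angle $t$ about $(CD)$. This preserves $|A_1A_2|$, and Theorem~\ref{thm:Bricard} extends the motion to each of the two crinkles. The initial velocity of $A_1$ is nonzero and orthogonal to the plane $(A_1CD)$, which does not contain $E$. Hence $|A_1E|$ is strictly monotone near $t=0$, and the members of the family are pairwise non-congruent. The last claim holds because embeddedness is an open condition.
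\end{proof}

Applying Proposition~\ref{prop:angles} to both crinkles gives the following formula.

\begin{corollary}
\label{cor:hinge}
For a Steffen polyhedron in $\R^3$ with nondegenerate faces,
\begin{equation}
\label{eq:hinge}
K(C)+K(D)=\sum_{i=1}^2\big(\angle CA_iC_i+\angle CEC_i\big)-\angle A_1CA_2-\angle A_1DA_2.
\end{equation}
\end{corollary}

\begin{remark}
In Steffen's original example, the triangles $A_1A_2C$ and $A_1A_2D$ have sides $12,12,17$, so the last two angles in~\eqref{eq:hinge} are obtuse. Each of the other four is opposite to a side of length $5$ in a triangle whose remaining sides have length at least $10$, so it is at most $\pi/6$. Hence $C$ or $D$ has negative curvature. To make the right-hand side of~\eqref{eq:hinge} positive, we will place $A_1$ close to $A_2$.
\end{remark}

\section{An affine model}
\label{sec:model}

We now work in $\R^3$, with coordinates $(x,y,z)$. Fix
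\[
\epsilon=\frac{1}{10},\qquad \delta=\frac{\epsilon^2}{2}=\frac{1}{200}.
\]
Let $Q$ be the polyhedron which has the triangulation of Section~\ref{sec:Steffen} and the following vertices:
\begin{equation}
\label{eq:model}
\begin{aligned}
E&=(0,0,-3), & C&=(-1,0,-1), & D&=(1,0,-1),\\
A_1&=(\epsilon+2\delta,-2\epsilon-\delta,3), & C_1&=(\delta,-1-\epsilon,1), & D_1&=(\delta,1-\epsilon,1),\\
A_2&=(-\epsilon-2\delta,2\epsilon+\delta,3), & C_2&=(-\delta,-1+\epsilon,1), & D_2&=(-\delta,1+\epsilon,1).
\end{aligned}
\end{equation}
It is invariant under the map $\sigma(x,y,z)=(-x,-y,z)$, which fixes $E$ and exchanges $C$ with $D$, $A_1$ with $A_2$, $C_1$ with $D_2$ and $C_2$ with $D_1$. We do not claim that $Q$ flexes. It will be the limit of affine images of Steffen polyhedra, and in this section we establish its affine properties.

\begin{lemma}
\label{lem:regular}
None of the quadruples~\eqref{eq:regular} is coplanar in $Q$.
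\end{lemma}

\begin{proof}
For $i\in\{1,2\}$ we have
\[
\det(A_i-E,\,C-E,\,C_i-E)=6+2\epsilon^2-2\delta^2\neq0.
\]
The plane $(CDE)$ has equation $y=0$, so it does not contain $A_1$.
\end{proof}

\begin{proposition}
\label{prop:embedded}
The polyhedron $Q$ is embedded.
\end{proposition}

\begin{proof}
We split the fourteen faces into four groups. The group $\calS_C$ consists of the five faces containing $C$, namely
\[
CEC_1,\quad CC_1A_1,\quad CA_1A_2,\quad CA_2C_2,\quad CC_2E.
\]
The group $\calS_D=\sigma(\calS_C)$ consists of the five faces containing $D$. For $i\in\{1,2\}$, the group $\calM_i$ consists of $EC_iD_i$ and $A_iC_iD_i$. We use the same letters for the unions of these faces. The symmetry $\sigma$ exchanges $\calM_1$ and $\calM_2$. It is therefore enough to show that $\calS_C$, $\calM_1$ and $\calM_2$ are embedded and that
\begin{align}
\calS_C\cap\calS_D&=\{E\}\cup[A_1A_2], \label{eq:int1}\\
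\calM_1\cap\calM_2&=\{E\}, \label{eq:int2}\\
\calS_C\cap\calM_1&=[EC_1]\cup[C_1A_1], \label{eq:int3}\\
\calS_C\cap\calM_2&=[EC_2]\cup[C_2A_2]. \label{eq:int4}
\end{align}
These are the intersections prescribed by the triangulation. In each case the right-hand side is clearly contained in the left-hand side.

\emph{Step 1.} The linear function
\[
g=(2\epsilon+\delta)x+(\epsilon+2\delta)y
\]
vanishes at $E$, $A_1$ and $A_2$, and it is negative at $C$, $C_1$ and $C_2$. Thus $g\leq0$ on $\calS_C$, with equality only on $\{E\}\cup[A_1A_2]$. Since $g\circ\sigma=-g$, we have $g\geq0$ on $\calS_D$. This proves~\eqref{eq:int1}.

\emph{Step 2.} The two faces of $\calM_i$ are nondegenerate. They lie on opposite sides of the plane $z=1$ and meet it along $[C_iD_i]$, so $\calM_i$ is embedded. Let $m:[-3,3]\to\R$ be affine on $[-3,1]$ and on $[1,3]$, with
\[
m(-3)=0,\qquad m(1)=\delta,\qquad m(3)=\epsilon+2\delta.
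\]
We have $x=m(z)$ on $\calM_1$ and $x=-m(z)$ on $\calM_2$. Since $m(z)>0$ for $z>-3$, we get~\eqref{eq:int2}.

\emph{Step 3.} Cut the faces of $\calS_C$ along the plane $z=1$. We obtain convex polygons, on each of which the function $F=x-m(z)$ is affine. Their vertices are the vertices of $\calS_C$ and the midpoints of $[CA_1]$ and $[CA_2]$. The function $F$ vanishes at $E$, $C_1$ and $A_1$. It is negative at $C$, $C_2$ and $A_2$. At the two midpoints it equals $\frac12\big(-1\pm(\epsilon+2\delta)\big)-\delta$, which is negative too. So the zero set of $F$ in $\calS_C$ is $[EC_1]\cup[C_1A_1]$. As $F$ vanishes on $\calM_1$, this proves~\eqref{eq:int3}.

\emph{Step 4.} Set $(X,Y,Z)=(x+1,y,z+1)$, so that $C$ is the origin and $X>0$ at all the other vertices. Consider the central projection from $C$ given by
\[
\Pi(X,Y,Z)=(u,v)=\left(\frac{Y}{X},\frac{Z}{X}\right).
\]
It maps segments of the half-space $X>0$ to segments. We write $u(V)$ and $v(V)$ for the coordinates of $\Pi(V)$. From~\eqref{eq:model} we read that
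\[
v(E)<v(C_1)<v(A_1)<v(A_2),\qquad v(E)<v(C_2)=v(D_2)<v(A_2),
\]
and that
\[
u(E)=0,\qquad u(C_2)<0<u(D_2),\qquad u(A_2)>0.
\]
Hence the images of the paths $EC_1A_1A_2$ and $EC_2A_2$ are graphs $u=f_1(v)$ and $u=f_2(v)$ over the same interval $I=[v(E),v(A_2)]$. The function $f_2$ first decreases and then increases, so it is the maximum of its two affine pieces. The two faces of $\calM_2$ project to nondegenerate triangles lying on opposite sides of the line $v=v(C_2)$. Therefore $\Pi$ is injective on $\calM_2$, and
\begin{equation}
\label{eq:rightside}
\Pi(\calM_2)\subset\{(u,v)\mid v\in I,\ u\geq f_2(v)\}.
\end{equation}

We claim that $f_1<f_2$ in the interior of $I$. The planes $(CEC_2)$ and $(CA_2C_2)$ are respectively the zero sets of
\begin{align*}
\ell&=(4-2\delta)Y+(1-\epsilon)(2X+Z),\\
\ell'&=(2+\delta)X+(1+\epsilon)Y-\tfrac12(1+\epsilon^2-\delta-\delta^2)Z.
\end{align*}
Both forms have a positive coefficient in $Y$. So if one of them is negative at a point with $X>0$ and $v\in I$, that point satisfies $u<f_2(v)$. We compute
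\begin{align}
\ell(C_1)&=4\delta-8\epsilon<0, \nonumber\\
\ell'(C_1)&=2(2\delta+\delta^2-\epsilon-\epsilon^2)<0, \nonumber\\
\ell'(A_1)&=2(3\delta+2\delta^2-2\epsilon^2)<0. \label{eq:secondorder}
\end{align}
Since $\ell(E)=0$ and $\ell'(A_2)=0$, the form $\ell$ is negative on $[EC_1]\setminus\{E\}$, and $\ell'$ is negative on $([C_1A_1]\cup[A_1A_2])\setminus\{A_2\}$. The claim follows.

By the claim, $\Pi$ is injective on the closed pentagon $EC_1A_1A_2C_2$. The group $\calS_C$ is the cone with apex $C$ over this pentagon, so it is embedded. Finally, take a point of $\calS_C\cap\calM_2$. It differs from $C$, and it projects to the graph of $f_1$ or of $f_2$. By~\eqref{eq:rightside} and the claim, it projects to the graph of $f_2$. Since $\Pi$ is injective on $\calM_2$, it belongs to $[EC_2]\cup[C_2A_2]$. This proves~\eqref{eq:int4}.
\end{proof}

\begin{remark}
The parameter $\delta$ has to be positive in order to separate $\calM_1$ from $\calM_2$, while~\eqref{eq:secondorder} forces it to be smaller than $2\epsilon^2/3$. These two requirements are incompatible at first order in $(\epsilon,\delta)$. This is the second-order margin mentioned in the introduction.
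\end{remark}

\section{Curvature in the elongated regime}
\label{sec:curvature}

In this section we stretch $Q$ along the $z$-axis by a large factor $\rho$ and correct it slightly to get a Steffen polyhedron.

\subsection{Construction}

Let $S_\rho(x,y,z)=(x,y,\rho z)$ and set
\[
a=\frac{\delta-\epsilon}{2},\qquad b=\frac{\delta+\epsilon}{2}.
\]
Let $R_1$ be the half-turn about the line through $(a/2,a/2,0)$ with direction $(1,-1,-b/\rho)$, and let $R_2=\sigma\circ R_1\circ\sigma$. We define $P_\rho$ to be the Steffen polyhedron associated with these two half-turns and with the points
\[
C=(-1,0,-\rho),\qquad D=(1,0,-\rho),\qquad E=(0,0,-3\rho).
\]
It is invariant under $\sigma$, which permutes its vertices in the same way as those of $Q$. All the asymptotic estimates below refer to the limit $\rho\to\infty$.

\begin{lemma}
\label{lem:limit}
Each vertex of $S_\rho^{-1}(P_\rho)$ is at distance $O(\rho^{-2})$ from the corresponding vertex of $Q$. In particular, $P_\rho$ is embedded and regular for $\rho$ large enough.
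\end{lemma}

\begin{proof}
The half-turn about the line through a point $\Omega$ with direction $n$ is the map
\[
V\mapsto 2\Omega-V+\frac{2\langle V-\Omega,n\rangle}{|n|^2}\,n.
\]
Writing $w=(x-y-bz)/\big(1+\frac{b^2}{2\rho^2}\big)$, we obtain, uniformly on bounded sets,
\begin{align*}
S_\rho^{-1}\circ R_1\circ S_\rho(x,y,z)&=\big(a-x+w,\ a-y-w,\ -z-b\rho^{-2}w\big)\\
&=(a-y-bz,\ a-x+bz,\ -z)+O(\rho^{-2}).
\end{align*}
The limiting map sends the vertices $E,D,C$ of $Q$ to its vertices $A_1,C_1,D_1$. The remaining three vertices are obtained by applying $\sigma$. Embeddedness and non-coplanarity are open conditions which are invariant under $S_\rho$. So the last statement follows from Proposition~\ref{prop:embedded} and Lemma~\ref{lem:regular}.
\end{proof}

\subsection{Slopes and angles}

The only horizontal edges of $Q$ are $A_1A_2$, $C_1D_1$ and $C_2D_2$. To any other edge $UV$ of $Q$ we attach its \emph{slope}
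\[
p_{UV}=\frac{(x_V-x_U,\ y_V-y_U)}{z_V-z_U}\in\R^2,
\]
which does not depend on the orientation of the edge. Let $\bar p_{UV}$ be the value given by the same formula when $\epsilon$ and $\delta$ are replaced by $0$ in~\eqref{eq:model}. For $i\in\{1,2\}$,
\begin{equation}
\label{eq:slopes}
\begin{gathered}
\bar p_{EC}=(-\tfrac12,0),\qquad \bar p_{A_iC}=(\tfrac14,0),\qquad \bar p_{CC_i}=(\tfrac12,-\tfrac12),\\
\bar p_{EC_i}=(0,-\tfrac14),\qquad \bar p_{A_iC_i}=(0,\tfrac12).
\end{gathered}
\end{equation}
Replacing $C$ and $C_i$ by $D$ and $D_i$ changes the signs of these vectors.

The norm of $p_{UV}-\bar p_{UV}$ is zero for the edges $EC$ and $ED$. It is at most $\frac12|(\delta,\epsilon)|$ for the edges joining $C$, $D$ or $E$ to some $C_i$ or $D_i$. It equals $\frac14|(\epsilon+2\delta,2\epsilon+\delta)|$ for the edges $A_iC$ and $A_iD$, and $(\epsilon+\delta)/\sqrt2$ for the edges $A_iC_i$ and $A_iD_i$. In every case,
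\begin{equation}
\label{eq:close}
|p_{UV}-\bar p_{UV}|<\frac{1}{10}.
\end{equation}

We say that a non-horizontal edge goes up or down from one of its endpoints according to the sign of the variation of $z$ along it.

\begin{lemma}
\label{lem:expansion}
Consider two edges of $Q$ issued from the same vertex, with slopes $p$ and $p'$, and the corresponding edges of $P_\rho$.
\begin{enumerate}
\item If both go up or both go down, the angle between them in $P_\rho$ is
\[
\frac{|p-p'|}{\rho}+O(\rho^{-2}).
\]
\item If the first goes up and the second goes down, this angle is
\[
\pi-\frac{|p-p'|}{\rho}+O(\rho^{-2}).
\]
\item In the second case, suppose that a horizontal edge of $Q$ with unit direction $(n,0)$ is issued from the same vertex. In $P_\rho$, the two angles that it makes with the other two edges add up to
\[
\pi-\frac{\langle p-p',n\rangle}{\rho}+O(\rho^{-2}).
\]
\end{enumerate}
\end{lemma}

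\begin{proof}
By Lemma~\ref{lem:limit}, the unit direction in $P_\rho$ of an edge of slope $p$ is $\pm(p/\rho,1)+O(\rho^{-2})$, with the plus sign if the edge goes up. This gives the first two statements. In the third one, the horizontal edge of $Q$ corresponds to an edge of $P_\rho$ with unit direction $N=(n,0)+O(\rho^{-1})$. The cosines of the two angles are $\langle N,(p/\rho,1)\rangle$ and $-\langle N,(p'/\rho,1)\rangle$, up to $O(\rho^{-2})$. Each of them is $O(\rho^{-1})$, and their sum is $\langle p-p',n\rangle/\rho+O(\rho^{-2})$. It remains to use $\arccos c=\pi/2-c+O(c^3)$.
\end{proof}

\subsection{Positivity of the curvature}

We are ready for the main result.

\begin{theorem}
\label{thm:main}
For every sufficiently large $\rho$, the polyhedron $P_\rho$ is embedded and has positive curvature at each of its nine vertices. It belongs to a continuous family of pairwise non-congruent embedded polyhedra which have the same edge lengths, and hence the same curvatures.
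\end{theorem}

\begin{proof}
By Lemma~\ref{lem:limit} and Proposition~\ref{prop:flex}, only the sign of the curvature remains to be checked. By symmetry, it suffices to consider $E$, $A_1$, $C$, $C_1$ and $D_1$.

\emph{The vertices $E$ and $A_1$.} All the edges at $E$ go up, so the six angles at $E$ tend to $0$ and $K(E)\to2\pi$. At $A_1$, the three angles in the crinkle tend to $0$ and the two angles adjacent to the horizontal edge $A_1A_2$ tend to $\pi/2$. Hence $K(A_1)\to\pi$.

\emph{The vertex $C$.} By symmetry $K(C)=K(D)$ and $\angle A_1CA_2=\angle A_1DA_2$. Corollary~\ref{cor:hinge} and the first statement of Lemma~\ref{lem:expansion} give
\[
\lim_{\rho\to\infty}2\rho K(C)=\sum_{i=1}^2\big(|p_{A_iC}-p_{A_iC_i}|+|p_{EC}-p_{EC_i}|\big)-2|p_{A_1C}-p_{A_2C}|.
\]
If the slopes are replaced by the values~\eqref{eq:slopes}, each of the four norms in the sum becomes $\sqrt5/4$ and the last norm becomes $0$. By~\eqref{eq:close}, this replacement changes each norm by less than $1/5$. The limit is thus larger than $\sqrt5-6/5>0$.

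\emph{The vertices $C_1$ and $D_1$.} The four face angles at $C_1$ are $\angle CC_1A_1$, $\angle CC_1E$, $\angle A_1C_1D_1$ and $\angle EC_1D_1$. The edge to $A_1$ goes up, the edges to $C$ and $E$ go down, and the edge to $D_1$ is horizontal in $Q$, with $n=(0,1)$. Lemma~\ref{lem:expansion} gives
\[
\lim_{\rho\to\infty}\rho K(C_1)=|p_{CC_1}-p_{A_1C_1}|-|p_{CC_1}-p_{EC_1}|+\langle p_{A_1C_1}-p_{EC_1},n\rangle.
\]
With the values~\eqref{eq:slopes}, the right-hand side becomes
\[
\frac{\sqrt5}{2}-\frac{\sqrt5}{4}+\frac34=\frac{\sqrt5+3}{4}.
\]
By~\eqref{eq:close}, the limit is larger than $(\sqrt5+3)/4-3/5>0$. At $D_1$ the same formula holds with $D,D_1$ in place of $C,C_1$. The vector $n$ and the values~\eqref{eq:slopes} all change sign, so we get the same lower bound.
\end{proof}

By Alexandrov's theorem~\cite{Alexandrov}, every polyhedral metric on the sphere with nonnegative curvature is realized by the boundary of a convex polyhedron or by a doubly covered convex polygon. Theorem~\ref{thm:main} therefore has the following consequence.

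\begin{corollary}
There is a convex polyhedral surface, possibly a doubly covered polygon, which is intrinsically isometric to an embedded flexible polyhedron.
\end{corollary}

\section{The non-Euclidean case}
\label{sec:noneuclidean}

Bricard's octahedra have analogs in spaces of constant curvature (see~\cite{Stachel} for the hyperbolic case), and Proposition~\ref{prop:flex} was proved in that generality. This allows us to transplant the example.

\begin{theorem}
\label{thm:noneuclidean}
In each of the spaces $\Hy^3$ and $\Sp^3$, there is a continuous family of pairwise non-congruent embedded polyhedra with nine vertices, which have the same edge lengths and positive curvature at every vertex.
\end{theorem}

\begin{proof}
Fix $\rho$ as in Theorem~\ref{thm:main}, large enough for $P_\rho$ to be regular. Let $B\subset\R^3$ be an open ball centered at the origin and containing $P_\rho$. For small $|\kappa|$, equip $B$ with the metric
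\[
\frac{(1+\kappa|\xi|^2)\,|d\xi|^2-\kappa\langle \xi,d\xi\rangle^2}{(1+\kappa|\xi|^2)^2},
\]
where $\xi=(x,y,z)$. This is the projective model of the geometry of constant curvature $\kappa$. Its lines and planes are the Euclidean ones, so embeddedness and coplanarity have their Euclidean meaning.

Keep the points $C,D,E$ and the axes of $R_1,R_2$, but take the half-turns about these axes for the new metric. We obtain a Steffen polyhedron $P_{\rho,\kappa}$. As $\kappa\to0$, the metric and the half-turns converge to the Euclidean ones. Hence the vertices and the face angles of $P_{\rho,\kappa}$ converge to those of $P_\rho$. For small $\kappa\neq0$ of either sign, $P_{\rho,\kappa}$ is thus embedded and regular, and it has positive curvature at every vertex. We conclude by applying Proposition~\ref{prop:flex} and rescaling the metric.
\end{proof}

\section{Dents}
\label{sec:dents}

We finish by discussing the two hypotheses of Doyle and Ellison. In $\Sp^3$, the solid bounded by one of our polyhedra is taken to be the side contained in the ball $B$ above.

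\subsection{Polyhedra with the same dents}

\begin{corollary}
\label{cor:dents}
In each of the spaces $\R^3$, $\Hy^3$ and $\Sp^3$, there are uncountably many pairwise non-congruent embedded polyhedra of positive curvature with the same triangulation, the same edge lengths and the same set of dented vertices.
\end{corollary}

\begin{proof}
It suffices to show that, in the families of Theorems~\ref{thm:main} and~\ref{thm:noneuclidean}, the set of dented vertices is locally constant. The link of a vertex $V$ is a simple closed curve on the unit sphere of directions at $V$. Its length is $2\pi-K(V)<2\pi$, so it lies in an open hemisphere $H$. The directions in the complementary closed hemisphere either all point out of the solid or all point into it.

In the first case, $V$ is undented. In the second case, the directions pointing into the solid cover a neighborhood of a closed hemisphere, so $V$ is dented. Under a small deformation, the link stays in $H$, and a short segment issued from $V$ in the direction opposite to the center of $H$ stays on the same side of the surface. So the case which occurs does not change.
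\end{proof}

In particular the dent location hypothesis is false, and so is its consequence that there are at most $2^v$ embedded realizations. No finite bound can replace $2^v$.

\subsection{Polyhedra without dents}

For completeness, we explain how a classical example contradicts neoconvex rigidity. The case $k=1$ below is Wunderlich's octahedron~\cite{Wunderlich}, and towers of this kind are familiar in origami under the name of Kresling patterns. We claim no novelty for the construction.

\begin{proposition}
For every $k\geq1$, there are $2^k$ pairwise non-congruent embedded neoconvex polyhedra in $\R^3$ with $3k+3$ vertices, which have the same triangulation and the same edge lengths.
\end{proposition}

\begin{proof}
For $j$ modulo $3$, define the following points of $\mathbb{C}\times\R=\R^3$:
\[
U_j=\big(e^{2\pi ij/3},0\big),\qquad V_j=\big(e^{i\tau+2\pi ij/3},\sqrt{2\cos\tau}\big).
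\]
Consider the band formed by the triangles $U_jV_jV_{j+1}$ and $U_jU_{j+1}V_{j+1}$. For $\tau=\pi/6$ it is the lateral surface of Sch\"onhardt's polyhedron~\cite{Schonhardt}, which is embedded. Hence it is also embedded for $\tau=\pi/6\pm\eta$, with $\eta>0$ small. The squared side lengths of each triangle are
\[
3,\qquad 2,\qquad 2+2\sqrt3\sin(\tau+\pi/3).
\]
They agree for these two values of $\tau$, whereas the heights of the two bands differ.

Stack $k$ bands, choosing either value of $\tau$ for each of them, and close the two ends with triangles. The $2^k$ polyhedra obtained in this way are embedded, have the same edge lengths and are pairwise non-congruent. A band contributes the three angles of a triangle, hence a total of $\pi$, to each of its vertices. So the curvature is $2\pi/3$ at the six end vertices and $0$ at the others. Each polyhedron lies in the solid unit cylinder and has all its vertices on the boundary of that cylinder. Therefore no vertex is dented.
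\end{proof}

\begin{remark}
The section of $Q$ by the plane $z=1$ is an octagon with reflex angles at $C_2$ and $D_1$. These two vertices are thus dented in $Q$, and also in $P_\rho$ for large $\rho$. We do not know whether an embedded neoconvex polyhedron can flex. We also do not know whether a flexible embedded polyhedron of nonnegative curvature can have only eight vertices.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alexandrov}
A.~D. Alexandrov.
\newblock {\em Convex polyhedra}.
\newblock Springer Monographs in Mathematics. Springer, Berlin, 2005.

\bibitem{Bricard}
R.~Bricard.
\newblock M\'emoire sur la th\'eorie de l'octa\`edre articul\'e.
\newblock {\em J. Math. Pures Appl. (5)}, 3:113--148, 1897.

\bibitem{BZ}
Yu.~D. Burago and V.~A. Zalgaller.
\newblock Isometric piecewise linear immersions of two-dimensional manifolds with polyhedral metrics into $\R^3$.
\newblock {\em St. Petersburg Math. J.}, 7(3):369--385, 1996.

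\bibitem{Cauchy}
A.-L. Cauchy.
\newblock Sur les polygones et les poly\`edres, second m\'emoire.
\newblock {\em J. \'Ecole Polytechnique}, 9:87--98, 1813.

\bibitem{CV}
S.~Cohn-Vossen.
\newblock Zwei S\"atze \"uber die Starrheit der Eifl\"achen.
\newblock {\em Nachr. Ges. Wiss. G\"ottingen}, pages 125--134, 1927.

\bibitem{Connelly1}
R.~Connelly.
\newblock A counterexample to the rigidity conjecture for polyhedra.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 47:333--338, 1977.

\bibitem{Connelly2}
R.~Connelly.
\newblock The rigidity of polyhedral surfaces.
\newblock {\em Math. Mag.}, 52(5):275--283, 1979.

\bibitem{Connelly3}
R.~Connelly.
\newblock The rigidity of certain cabled frameworks and the second-order rigidity of arbitrarily triangulated convex surfaces.
\newblock {\em Adv. Math.}, 37(3):272--299, 1980.

\bibitem{DE}
P.~Doyle and M.~Ellison.
\newblock Neoplatonic solids.
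\newblock arXiv:2607.26363, 2026.

\bibitem{GGLS}
M.~Gallet, G.~Grasegger, J.~Legersk\'y and J.~Schicho.
\newblock Pentagonal bipyramids lead to the smallest flexible embedded polyhedron.
\newblock Preprint, 2024.

\bibitem{Gluck}
H.~Gluck.
\newblock Almost all simply connected closed surfaces are rigid.
\newblock In {\em Geometric topology}, Lecture Notes in Math. 438, pages 225--239. Springer, Berlin, 1975.

\bibitem{Schonhardt}
E.~Sch\"onhardt.
\newblock \"Uber die Zerlegung von Dreieckspolyedern in Tetraeder.
\newblock {\em Math. Ann.}, 98:309--312, 1928.

\bibitem{Stachel}
H.~Stachel.
\newblock Flexible octahedra in the hyperbolic space.
\newblock In {\em Non-Euclidean geometries}, pages 209--225. Springer, New York, 2006.

\bibitem{Wunderlich}
W.~Wunderlich.
\newblock Starre, kippende, wackelige und bewegliche Achtflache.
\newblock {\em Elem. Math.}, 20:25--32, 1965.

\end{thebibliography}

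\end{document}
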